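\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\C}{\mathscr{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\title{Rate-Optimal Streaming Codes with Linear Field Size\\ for All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A streaming code must deliver every message packet within a delay $T$, over a channel that erases, in each sliding window, either a burst of at most $B$ packets or at most $N$ arbitrary packets. Krishnan and Kumar, and independently Fong et al., attained the optimal rate for all parameters using fields of exponential size. Later work reduced the field size to $q^2$, for a prime power $q\geq T$. Linear field size has been available only for restricted parameter ranges. In this paper, we give explicit rate-optimal streaming codes over $\Fq$ for all feasible parameters and every prime power $q\geq T$, with no increase in the number of symbols per packet. The codes can be built from any $[T+1,T-N+1]$ MDS code over a field with at least three elements. They avoid the extension field by means of parity symbols that couple different diagonals of the packet stream.
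\end{abstract}

\section{Introduction}\label{sec:intro}
In interactive communication, a lost packet is useful only if it is restored before its deadline. Streaming codes, introduced by Martinian and Sundberg \cite{MS}, are erasure codes designed for this requirement. At time $t\geq0$, the source produces a message packet $\bs[t]=(s_0[t],\ldots,s_{k-1}[t])\in\Fq^k$, and the encoder sends a coded packet $\bx[t]\in\Fq^n$ computed from $\bs[0],\ldots,\bs[t]$. A coded packet either arrives intact or is erased. The decoder has to output $\bs[t]$ from the packets that have arrived by time $t+T$. The rate is $R=k/n$.

Optimal codes for erasure bursts were given in \cite{MS,MT}, and they exist over every field \cite{HT}. Badr et al.\ \cite{Badr} proposed the sliding-window channel $\mathcal{C}(N,B,W)$, in which the erasures among any $W$ consecutive packets either form a burst of length at most $B$, or number at most $N$. They also proved an upper bound on the rate. Krishnan and Kumar \cite{KK} and Fong et al.\ \cite{Fong} showed that this bound is attained for all parameters. Both constructions need, in general, a field of size exponential in $T$.

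Subsequent work has concentrated on the field size. Krishnan, Shukla and Kumar \cite{KSK} obtained quadratic field size with a construction that is not fully explicit. Explicit codes of quadratic field size were given by Domanovitz, Fong and Khisti \cite{DFK} and by Vajha et al.\ \cite{VRKK}. The latter codes are over $\mathbb{F}_{q^2}$ with $q\geq T$. To our knowledge, this is the smallest field size previously known to suffice for all parameters. Linear field size was reached in several special cases \cite{KK,KSK,Simple,SDE}; see Table~\ref{tab:prior}. None of these cases applies, for example, when $N+2\leq B\leq 2N-2$ and $B\nmid(T-N+1)$.

\begin{table}[ht]
\centering
\caption{Rate-optimal streaming codes. Here $W=T+1$ and $q$ is a prime power.}
\label{tab:prior}
\begin{tabular}{|l|l|l|}
\hline
Reference & Parameters & Field size\\
\hline
\cite{KK}, \cite{Fong} & all & exponential in $T$\\
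\cite{DFK} & all & $q^2$, $q\geq T+B-N$\\
\cite{KSK}, \cite{VRKK} & all & $q^2$, $q\geq T$\\
\hline
\cite{MT}, \cite{HT} & $N=1$ & $2$\\
\cite{KK}, \cite{KSK} & $B-N\leq1$ & $O(T)$\\
\cite{KSK} & $T+N+1\geq 2B\geq 4N$ & $O(T)$\\
\cite{KSK} & $B=2N-1$ and $B\mid(T-N+2)$ & $O(T)$\\
\cite{SDE}, extending \cite{KSK,Simple} & $\gcd(B,T-N+1)\geq N$ & $O(T)$\\
\cite{SDE} & $T-N+1\geq B$ and $B\bmod N\in\{0,N-1\}$ & $O(T)$\\
\hline
This paper & all & $q\geq T$\\
\hline
\end{tabular}
\end{table}

{\it Our Results:} We construct explicit rate-optimal streaming codes for all feasible parameters, over every field of size $q\geq T$ (Theorem~\ref{thm:main}). Field sizes should be compared at equal packet length, since a code over $\mathbb{F}_{q^2}$ is also a code over $\Fq$ with packets twice as long. Our packets have $k=T-N+1$ message symbols and $n=k+B$ symbols in all, exactly as in \cite{KK,DFK,VRKK}. Compared with \cite{VRKK}, the field size drops to its square root and the number of bits per packet is halved. For example, $\mathbb{F}_{256}$ now suffices for all parameters with $T\leq256$, whereas \cite{VRKK} covers $T\leq16$. More generally, any field with at least three elements suffices if it admits a $[T+1,T-N+1]$ MDS code. This condition does not involve $B$.

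Several ingredients come from earlier work. Adding delayed message symbols to parity symbols is the layering idea of \cite{MS,Badr}. From Construction-A of \cite{KK} we take the use of an MDS code of length $T+1$ whose last symbol is sent late, and of check-sums whose terms are $B$ positions apart. The treatment of one message symbol in Section~\ref{sec:long} adapts the coordinate swap used in \cite{KK} for $B=N+1$. Section~\ref{sec:short} uses codes for wrap-around bursts \cite{MT,HT}, which also underlie \cite{VRKK}.

The new ingredient is a coupling between diagonals. The earlier general constructions place independent codewords of one block code along the diagonals of the packet stream, and decode each diagonal by itself. In our codes, a parity symbol combines symbols from different diagonals. These are chosen so that a diagonal which can be decoded in time removes the interference on one which cannot. This takes over the role of the element of $\mathbb{F}_{q^2}\setminus\Fq$ in \cite{KK,KSK,VRKK}.

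\section{Preliminaries}\label{sec:prelims}
We write $[u,v]$ for the set of integers $j$ with $u\leq j\leq v$. It is empty if $v<u$.

\subsection{Streaming Capacity}
Let $T_{\text{eff}}=\min\{T,W-1\}$. The parameters are {\it feasible} if $1\leq N\leq B\leq T_{\text{eff}}$. By \cite{Badr}, every streaming code for $\mathcal{C}(N,B,W)$ with delay $T$ satisfies
\begin{equation}\label{eq:bound}
R\leq\frac{T_{\text{eff}}-N+1}{T_{\text{eff}}-N+1+B}.
\end{equation}
A code attaining \eqref{eq:bound} is {\it rate-optimal}. A code with delay $T_{\text{eff}}$ also meets the deadline $T$. We therefore replace $T$ by $T_{\text{eff}}$ and assume $W\geq T+1$ from now on. Put
\[
D\triangleq B-N,\qquad M\triangleq T-B,\qquad k\triangleq T-N+1=M+D+1,\qquad n\triangleq k+B=T+D+1.
\]

\begin{thm}\label{thm:main}
Let $1\leq N\leq B\leq T<W$, and let $q\geq T$ be a prime power. There is an explicit systematic, linear, time-invariant streaming code over $\Fq$, with $k$ message symbols and $n$ coded symbols per packet, which recovers every message packet within delay $T$ over $\mathcal{C}(N,B,W)$. In particular, it is rate-optimal.

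The same holds for every prime power $q\geq3$, given any linear $[T+1,k]$ MDS code over $\Fq$.
\end{thm}

\subsection{A Criterion for Recovery}
We set $\bs[t]=\mathbf{0}$ for $t<0$. All encoders below are linear and causal, so $\bx[t]=\mathbf{0}$ for $t<0$ as well.

\begin{defn}
A set $E\subseteq[0,T]$ is a {\it test pattern} if either $0\in E$ and $|E|\leq N$, or $E=[0,B-1]$. A message stream is {\it hidden by} $E$ if $\bx[t]=\mathbf{0}$ for every $t\leq T$ with $t\notin E$.
\end{defn}

The next lemma is a form of the column distance and column span criterion of \cite{Badr}.

\begin{lem}\label{lem:criterion}
Consider a systematic, linear, causal, time-invariant encoder. Suppose that every message stream hidden by a test pattern has $\bs[0]=\mathbf{0}$. Then every message packet can be recovered within delay $T$ over $\mathcal{C}(N,B,W)$.
\end{lem}
\begin{proof}
Fix an erasure pattern allowed by the channel. Suppose that two message streams differ at time $t_0$ but give the same received packets up to time $t_0+T$. Consider their difference, and let $t_1\leq t_0$ be the first time at which it is nonzero. Its coded packets vanish at all unerased times up to $t_1+T$. The encoder is systematic, so time $t_1$ is erased. As $W\geq T+1$, the erasures in $[t_1,t_1+T]$ either number at most $N$ or lie in $[t_1,t_1+B-1]$. Shifting time by $t_1$ gives a stream that is hidden by a test pattern and has $\bs[0]\neq\mathbf{0}$, a contradiction.
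\end{proof}

\subsection{The Component Codes}
Throughout, $\C$ is a linear $[T+1,k]$ MDS code over $\Fq$, with codewords $\bc=(c_0,\ldots,c_T)$. We use three standard properties. Any $k$ coordinates form an information set. A codeword of weight at most $N$ is zero. The codewords supported within a given set of $N+1$ coordinates form a one-dimensional space, whose nonzero members are nonzero on that whole set.

If $q\geq T$, choose distinct $\theta_0,\ldots,\theta_{T-1}\in\Fq$. We may then take for $\C$ the extended Reed--Solomon code given by
\begin{equation}\label{eq:RS}
\sum_{j=0}^{T-1}\theta_j^{\ell}c_j=0\quad(0\leq\ell\leq N-2),\qquad
c_T+\sum_{j=0}^{T-1}\theta_j^{N-1}c_j=0.
\end{equation}

\begin{remark}[The case $B=N$]\label{rem:BN}
This case is known \cite{KK}. For $d\in\mathbb{Z}$, let $\bc^{(d)}\in\C$ be the codeword with $c^{(d)}_j=s_j[d+j]$ for $j\in[0,k-1]$. For each $j\in[0,T]$, send $c^{(d)}_j$ at time $d+j$. Every test pattern has at most $N$ elements. Hence, for a hidden stream and $i\in[0,k-1]$, the codeword $\bc^{(-i)}$ has weight at most $N$, and $s_i[0]=c^{(-i)}_i=0$.
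\end{remark}

Section~\ref{sec:short} also needs the following result of Hollmann and Tolhuizen. For completeness, Appendix~\ref{app:wrap} contains a constructive proof.

\begin{lem}[\cite{HT}]\label{lem:wrap}
Let $\ell\geq1$ and $0\leq m\leq\ell$. Over every finite field, there is a linear $[\ell,m]$ code in which any $m$ cyclically consecutive coordinates form an information set.
\end{lem}

\section{Rate-Optimal Streaming Codes for the Case $T<2B-N$}\label{sec:short}

\subsection{Construction-I}
In this section $0\leq M\leq D-1$. Let $\mathscr{A}$ be a $[D,M]$ code as in Lemma~\ref{lem:wrap}. For $\bc\in\C$, let $f(\bc)=(f_0(\bc),\ldots,f_{D-1}(\bc))$ be the unique codeword of $\mathscr{A}$ with
\begin{equation}\label{eq:f}
f_{D-M+\ell}(\bc)=c_{B+\ell},\qquad \ell\in[0,M-1].
\end{equation}
The map $f$ is linear, and it is zero if $M=0$.

For $d\in\mathbb{Z}$, let $\bc^{(d)}\in\C$ be the codeword with $c^{(d)}_j=s_j[d+j]$ for $j\in[0,k-1]$. The packet $\bx[t]$ consists of the following $T+1+D=n$ symbols:
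\begin{itemize}
\item the $T$ symbols $c^{(t-j)}_j$, $j\in[0,T-1]$, of which the first $k$ form $\bs[t]$;
\item the symbol $c_T^{(t-T-D)}$;
\item the $D$ symbols
\begin{equation}\label{eq:pI}
p_r[t]\triangleq f_r\big(\bc^{(t-T-r)}\big)+s_{(r-1)\bmod D}[t-T],\qquad r\in[0,D-1].
\end{equation}
\end{itemize}
The codeword $\bc^{(d)}$ is determined at time $d+k-1$, and $k\leq T$. Hence the encoder is causal. It is also systematic, linear and time-invariant.

The cyclic shift in \eqref{eq:pI} is what couples the diagonals. With $s_r[t-T]$ in place of $s_{(r-1)\bmod D}[t-T]$, both terms would come from the codeword $\bc^{(t-T-r)}$.

\begin{proposition}\label{prop:short}
Under Construction-I, every message stream hidden by a test pattern has $\bs[0]=\mathbf{0}$.
\end{proposition}
\begin{proof}
Let the stream be hidden by $E$, and let $i\in[0,k-1]$. We have $s_i[0]=c_i^{(-i)}$. The symbol $c_j^{(-i)}$ is sent at time $j-i$ if $j\leq T-1$, and at time $T+D-i$ if $j=T$. For $t<T$, the second term of \eqref{eq:pI} is zero. Hence, for $r\in[0,D-1]$,
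\begin{equation}\label{eq:early}
f_r\big(\bc^{(-i)}\big)=0\qquad\text{whenever } r<i \text{ and } T+r-i\notin E.
\end{equation}
If $T\notin E$, then \eqref{eq:pI} at time $T$ gives
\begin{equation}\label{eq:deadlineI}
s_{(r-1)\bmod D}[0]=-f_r\big(\bc^{(-r)}\big),\qquad r\in[0,D-1].
\end{equation}

{\it (A burst of length $B$)} Let $E=[0,B-1]$. No time in $[B,T]=[T-M,T]$ lies in $E$, so \eqref{eq:early} gives
\begin{equation}\label{eq:window}
f_r\big(\bc^{(-i)}\big)=0,\qquad r\in[i-M,i-1]\cap[0,D-1].
\end{equation}

First let $i\in[0,D-1]$. If $i\geq M$, then \eqref{eq:window} shows that $M$ consecutive coordinates of $f(\bc^{(-i)})$ are zero. If $i<M$, it shows that the first $i$ coordinates are zero. In the latter case, the symbols $c^{(-i)}_{B+\ell}$ with $\ell\in[i,M-1]$ are sent at times in $[B,T-1]$. By \eqref{eq:f}, the last $M-i$ coordinates are then zero too. In both cases $f(\bc^{(-i)})$ vanishes on $M$ cyclically consecutive coordinates, and so $f(\bc^{(-i)})=\mathbf{0}$. Now \eqref{eq:deadlineI} gives $s_0[0]=\cdots=s_{D-1}[0]=0$.

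Next let $i\in[D,k-1]=[D,D+M]$. By \eqref{eq:window}, $f_r(\bc^{(-i)})=0$ for $r\in[i-M,D-1]$. By \eqref{eq:f} and $B-D=N$, this says that $c_j^{(-i)}=0$ for $j\in[i+N,T-1]$. The symbols with $j<i$ belong to negative times, and $c_T^{(-i)}$ is sent at time $T+D-i\in[B,T]$. These symbols are therefore zero as well. Thus $\bc^{(-i)}$ is supported within $[i,i+N-1]$. It follows that $\bc^{(-i)}=\mathbf{0}$ and $s_i[0]=0$.

{\it (At most $N$ arbitrary erasures)} Let $0\in E$ and $|E|\leq N$. For $i\in[D,k-1]$, the symbols of $\bc^{(-i)}$ are sent at distinct times, all at most $T$. So $\bc^{(-i)}$ has weight at most $N$, and $s_i[0]=0$.

Let $i\in[0,D-1]$. If $\bc^{(-i)}\neq\mathbf{0}$, then at least $N$ of its first $T$ symbols are nonzero. These are sent at distinct times in $E\cap[0,T-1-i]$. They must therefore account for every element of $E$, including $0$. Thus
\begin{equation}\label{eq:nonzero}
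\bc^{(-i)}\neq\mathbf{0}\quad\Longrightarrow\quad E\subseteq[0,T-1-i]\ \text{ and }\ s_i[0]\neq0 .
\end{equation}
If $T\in E$, all these codewords are zero and we are done. Assume that $T\notin E$. By \eqref{eq:deadlineI}, it is enough to prove that $f_r(\bc^{(-r)})=0$ for all $r\in[0,D-1]$. We use downward induction on $r$.

For $r=D-1$, there is nothing to prove if $\bc^{(1-D)}=\mathbf{0}$. Otherwise $E\subseteq[0,T-D]$ by \eqref{eq:nonzero}. Then \eqref{eq:early}, with $i=D-1$, shows that the first $D-1$ coordinates of $f(\bc^{(1-D)})$ are zero. Since $D-1\geq M$, they contain an information set of $\mathscr{A}$. Hence $f(\bc^{(1-D)})=\mathbf{0}$.

Now suppose that $r\geq1$ and $f_r(\bc^{(-r)})=0$. Then $s_{r-1}[0]=0$ by \eqref{eq:deadlineI}, and so $\bc^{(1-r)}=\mathbf{0}$ by \eqref{eq:nonzero}. In particular $f_{r-1}(\bc^{(1-r)})=0$, which completes the induction.
\end{proof}

\begin{example}
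Let $N=4$, $B=6$, $T=7$, so that $D=2$, $M=1$, $k=4$ and $n=10$. Take for $\C$ an $[8,4]$ MDS code over $\mathbb{F}_7$. The code of \cite{VRKK} needs $\mathbb{F}_{49}$ here. The code $\mathscr{A}$ is the repetition code, and
\[
p_0[t]=c_6^{(t-7)}+s_1[t-7],\qquad p_1[t]=c_6^{(t-8)}+s_0[t-7].
\]
Suppose that packet $0$ and three packets in $[1,6]$ are erased. If packet $6$ arrives, then $p_0[6]$ reveals $c_6^{(-1)}$. If it is erased, only three of the first seven symbols of $\bc^{(-1)}$ are missing, and MDS decoding reveals $c_6^{(-1)}$. In either case $p_1[7]$ yields $s_0[0]$. Four symbols of $\bc^{(0)}$ are now known, so $c_6^{(0)}$ can be computed, and $p_0[7]$ yields $s_1[0]$. The symbols $s_2[0]$ and $s_3[0]$ follow from MDS decoding of $\bc^{(-2)}$ and $\bc^{(-3)}$.
\end{example}

\section{Rate-Optimal Streaming Codes for the Remaining Case $T\geq 2B-N$}\label{sec:long}
In this section $B>N$ and $T\geq2B-N$. Equivalently, $M\geq D\geq1$. Note that $k\geq3$ and $T\geq3$. We assume that $q\geq3$.

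\subsection{Check-Sums}
For $\bc\in\C$, define
\begin{equation}\label{eq:sums}
\varphi(\bc)\triangleq\alpha c_{T-1}+\sum_{\substack{j\in[B-1,T-2]\\ j\equiv B-1\ (\mathrm{mod}\ B)}}c_j,
\qquad
\psi_r(\bc)\triangleq\sum_{\substack{j\in[B,T-1]\\ j\equiv r\ (\mathrm{mod}\ B)}}c_j\quad (r\in[0,D-2]).
\end{equation}
The scalar $\alpha\in\Fq$ is chosen as follows. The sets $[k-2,T-1]$ and $[k-1,T]$ have $N+1$ elements each, and both contain $T-1$. Let $\mathbf{u},\mathbf{v}\in\C$ be codewords with these respective supports. Since $u_{T-1}$ and $v_{T-1}$ are nonzero, each of the equations $\varphi(\mathbf{u})=0$ and $\varphi(\mathbf{v})=0$ holds for exactly one value of $\alpha$. As $q\geq3$, we can fix $\alpha$ (possibly zero) such that
\begin{equation}\label{eq:alpha}
\varphi(\mathbf{u})\neq0\qquad\text{and}\qquad\varphi(\mathbf{v})\neq0.
\end{equation}
The codewords that vanish on $[0,k-2]$ are the multiples of $\mathbf{v}$. Hence $\bc\mapsto(c_0,\ldots,c_{k-2},\varphi(\bc))$ is a linear bijection from $\C$ to $\Fq^k$.

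\subsection{Construction-II}
For $d\in\mathbb{Z}$, let $\bc^{(d)}\in\C$ be the unique codeword with
\begin{equation}\label{eq:encII}
c_j^{(d)}=s_j[d+j]\quad(j\in[0,k-2]),\qquad \varphi\big(\bc^{(d)}\big)=s_{k-1}[d-1].
\end{equation}
The packet $\bx[t]$ consists of the following $T+2+(D-1)=n$ symbols:
\begin{itemize}
\item the $T$ symbols $c_j^{(t-j)}$, $j\in[0,T-1]$, of which the first $k-1$ are $s_0[t],\ldots,s_{k-2}[t]$;
\item the two symbols $s_{k-1}[t]$ and $c_T^{(t-T-D+1)}$;
\item the $D-1$ symbols
\begin{equation}\label{eq:pII}
p_r[t]\triangleq s_r[t-T]+s_{M+r}[t-T+1+r]+\psi_r\big(\bc^{(t-T+1)}\big),\qquad r\in[0,D-2].
\end{equation}
\end{itemize}
The codeword $\bc^{(d)}$ is determined at time $d+k-2$, and in \eqref{eq:pII} we have $r+1\leq T$. Hence the encoder is causal. It is also systematic, linear and time-invariant. Since $M+r\leq k-3$, the three terms of \eqref{eq:pII} come from the codewords $\bc^{(t-T-r)}$, $\bc^{(t-T+1-M)}$ and $\bc^{(t-T+1)}$, respectively.

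\begin{proposition}\label{prop:long}
Under Construction-II, every message stream hidden by a test pattern has $\bs[0]=\mathbf{0}$.
\end{proposition}
\begin{proof}
Let the stream be hidden by $E$. The symbol $c_j^{(-i)}$ is sent at time $j-i$ if $j\leq T-1$, and at time $T+D-1-i$ if $j=T$. From \eqref{eq:encII}, we have $s_{k-1}[0]=\varphi(\bc^{(1)})$ and
\begin{equation}\label{eq:phi0}
s_i[0]=c_i^{(-i)},\qquad \varphi\big(\bc^{(-i)}\big)=0\qquad(i\in[0,k-2]).
\end{equation}
If $T\notin E$, then \eqref{eq:pII} at time $T$ gives
\begin{equation}\label{eq:deadlineII}
s_r[0]=-c_{M+r}^{(1-M)}-\psi_r\big(\bc^{(1)}\big),\qquad r\in[0,D-2].
\end{equation}

{\it (At most $N$ arbitrary erasures)} Let $0\in E$ and $|E|\leq N$. For $i\in[D-1,k-2]$, the symbols of $\bc^{(-i)}$ are sent at distinct times, all at most $T$. So $\bc^{(-i)}=\mathbf{0}$ and $s_i[0]=0$. Since $M\geq D$, this includes $\bc^{(1-M)}=\mathbf{0}$.

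The first $T$ symbols of $\bc^{(1)}$ are sent at times $1,\ldots,T$. At most $N-1$ of these times lie in $E$, because $0\in E$. Counting its last symbol too, $\bc^{(1)}$ has weight at most $N$. Hence $\bc^{(1)}=\mathbf{0}$ and $s_{k-1}[0]=0$.

It remains to consider $s_r[0]$ for $r\in[0,D-2]$. If $T\notin E$, it is zero by \eqref{eq:deadlineII}. Suppose that $T\in E$. The first $T$ symbols of $\bc^{(-r)}$ are sent before time $T$, so at most $N-1$ of them are nonzero. Hence $\bc^{(-r)}=\mathbf{0}$, and again $s_r[0]=0$.

{\it (A burst of length $B$)} Let $E=[0,B-1]$, so that $\bx[t]=\mathbf{0}$ for $t\in[B,T]$. We proceed in four steps.

\begin{enumerate}
\item {\it Separating the terms of the parities.} Let $e\in[0,M-1]$ and $r\in[0,D-2]$. The time $T-1-e$ lies in $[B,T-1]$, so \eqref{eq:pII} gives
\[
s_{M+r}[r-e]+\psi_r\big(\bc^{(-e)}\big)=0 .
\]
If $e>r$, the first term belongs to a negative time and is zero. If $e\leq r$, the second term is zero: every index $j$ occurring in $\psi_r$ satisfies $B+r\leq j\leq T-1$, so $c_j^{(-e)}$ is sent at a time in $[B,T-1]$. One term is always zero, and therefore both are:
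\begin{equation}\label{eq:separate}
s_{M+r}[r-e]=0,\qquad \psi_r\big(\bc^{(-e)}\big)=0\qquad(e\in[0,M-1],\ r\in[0,D-2]).
\end{equation}

\item {\it The codewords $\bc^{(-i)}$ with $i\in[D-1,M-1]$.} The last symbol is sent at time $T+D-1-i\in[B+D,T]$, and is zero. Hence $\bc^{(-i)}$ is supported within $I=[i,i+B-1]\subseteq[0,T-2]$. The interval $I$ has exactly one element in each residue class modulo $B$.

If $j\in I$ and $j\equiv B-1$, then $c_j^{(-i)}=\varphi(\bc^{(-i)})=0$ by \eqref{eq:phi0}. If $j\in I$ and $j\equiv r$ with $r\in[0,D-2]$, then $j\geq i>r$ forces $j\geq B$. In that case $c_j^{(-i)}=\psi_r(\bc^{(-i)})=0$ by \eqref{eq:separate}. These are $D$ distinct residue classes, since $D-2<B-1$. So $\bc^{(-i)}$ has weight at most $B-D=N$, and it is zero.

\item {\it The codewords $\bc^{(-i)}$ with $i\in[M,k-2]$.} Put $e=i-M\in[0,D-1]\subseteq[0,M-1]$. The last symbol is sent at time $T+D-1-i=B+D-1-e\in[B,T]$, and is zero. The symbols with index $j<i$ belong to negative times. An index $j\in[i,k-3]$ has the form $M+r$ with $r\in[0,D-2]$, and then $c_j^{(-i)}=s_{M+r}[r-e]=0$ by \eqref{eq:separate}. Thus $\bc^{(-i)}$ is supported within $[k-2,T-1]$, and so it is a multiple of $\mathbf{u}$. By \eqref{eq:alpha} and \eqref{eq:phi0}, it is zero.

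\item {\it The message packet.} Steps 2 and 3 give $s_i[0]=0$ for $i\in[D-1,k-2]$. The check-sums \eqref{eq:sums} involve only indices in $[B-1,T-1]$, and the corresponding symbols of $\bc^{(1)}$ are sent at times in $[B,T]$. Hence $s_{k-1}[0]=\varphi(\bc^{(1)})=0$, and $\psi_r(\bc^{(1)})=0$ for all $r$. Also $\bc^{(1-M)}=\mathbf{0}$ by Step 2. Now \eqref{eq:deadlineII} gives $s_r[0]=0$ for $r\in[0,D-2]$.
\end{enumerate}
Thus $\bs[0]=\mathbf{0}$ for both kinds of test pattern.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\C$ be the given MDS code, or the code \eqref{eq:RS} if $q\geq T$. If $B=N$, use Remark~\ref{rem:BN}. If $B>N$ and $T<2B-N$, use Proposition~\ref{prop:short}. If $B>N$ and $T\geq2B-N$, use Proposition~\ref{prop:long}. In this last case $T\geq3$, so $q\geq3$ under either hypothesis of the theorem. In all three cases Lemma~\ref{lem:criterion} gives recovery within delay $T$, and the rate $k/n$ equals the right-hand side of \eqref{eq:bound}.
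\end{proof}

\begin{cor}[Encoder memory]
The codes of Theorem~\ref{thm:main} can be chosen so that $\bx[t]$ depends only on $\bs[t-T],\ldots,\bs[t]$.
\end{cor}
\begin{proof}
Write $\bx[t]=\sum_{j\geq0}\bs[t-j]\mathbf{G}_j$. The hypothesis of Lemma~\ref{lem:criterion} involves only $\mathbf{G}_0,\ldots,\mathbf{G}_T$. All later matrices may therefore be replaced by zero.
\end{proof}

\begin{remark}[Scope of the result]
If $\gcd(B,T-N+1)=1$, the fraction $k/n$ is in lowest terms, so no rate-optimal code has fewer symbols per packet. The condition $q\geq T$ is the one that diagonal interleaving already needs in the simplest case $B=N$. There the $[T+1,k]$ block code must be MDS, and for prime $q$ and $2\leq k\leq T-1$ such a code exists only if $q\geq T$ \cite{Ball}. We do not claim that $q\geq T$ is necessary for general streaming codes. Smaller fields are known for special parameters, such as $N=1$. Our codes also do not settle whether linear field size can always be reached by diagonal interleaving of a single block code.
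\end{remark}

\begin{example}
Let $N=4$, $B=6$, $T=8$, so that $D=M=2$, $k=5$ and $n=11$. Take for $\C$ any $[9,5]$ MDS code over $\mathbb{F}_8$. The code of \cite{VRKK} needs $\mathbb{F}_{64}$ here. We have $\varphi(\bc)=\alpha c_7+c_5$ and $\psi_0(\bc)=c_6$. The index $5$ lies in the supports of both $\mathbf{u}$ and $\mathbf{v}$, so $\alpha=0$ is allowed. Then $c_5^{(d)}=s_4[d-1]$, and
\[
\bx[t]=\Big(\bs[t],\ c_4^{(t-4)},\ s_4[t-6],\ c_6^{(t-6)},\ c_7^{(t-7)},\ c_8^{(t-9)},\ p_0[t]\Big),
\qquad p_0[t]=s_0[t-8]+s_2[t-7]+c_6^{(t-7)} .
\]

Suppose that packets $0,\ldots,5$ are erased. The decoder obtains $\bs[0]$ from packets $6$, $7$ and $8$ as follows.
\begin{itemize}
\item Packet $6$ contains $s_4[0]$ and $c_6^{(0)}$. The parity $p_0[6]$ yields $c_6^{(-1)}$, and $p_0[7]$ yields $s_2[0]$.
\item Coordinates $0,1,2,5,8$ of $\bc^{(-3)}$ are known. MDS decoding yields $s_3[0]$.
\item Coordinates $0,5,6,7,8$ of $\bc^{(-1)}$ are known. MDS decoding yields $s_1[0]$ and $s_2[1]$.
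\item Packet $7$ contains $c_6^{(1)}$, so $p_0[8]=s_0[0]+s_2[1]+c_6^{(1)}$ yields $s_0[0]$.
\end{itemize}

Suppose instead that packet $0$ and three packets in $[1,8]$ are erased. By time $8$, at least five symbols of each of $\bc^{(-3)}$, $\bc^{(-2)}$, $\bc^{(-1)}$ and $\bc^{(1)}$ are known. This gives $s_1[0],\ldots,s_4[0]$, as well as $s_2[1]$ and $c_6^{(1)}$. If packet $8$ arrives, then $p_0[8]$ yields $s_0[0]$. Otherwise five of the packets $0,\ldots,7$ have arrived, and $s_0[0]$ follows from MDS decoding of $\bc^{(0)}$.
\end{example}

\appendices
\section{Proof of Lemma \ref{lem:wrap}}\label{app:wrap}
Call a code {\it good} if it has the stated property. We use induction on $\ell$. For $m=0$ take the zero code, and for $m=\ell$ take the whole space. This covers $\ell=1$.

Suppose that $1\leq m\leq\ell/2$. Take a good $[\ell-m,m]$ code, and append to each codeword a copy of its first $m$ symbols. Coordinate $j$ of the new code is then coordinate $j\bmod(\ell-m)$ of the old code. Consider $m$ cyclically consecutive coordinates of the new code. If they do not wrap around, they are copies of $m$ cyclically consecutive coordinates of the old code. If they wrap around, they are the last $m-h$ and the first $h$ coordinates, for some $h\in[1,m-1]$. These are copies of the old coordinates $[h,m-1]$ and $[0,h-1]$. In both cases they form an information set.

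Suppose that $\ell/2<m<\ell$. The previous paragraph gives a good $[\ell,\ell-m]$ code. The information sets of its dual are the complements of its information sets, and the complement of a cyclic interval is a cyclic interval. Hence the dual is a good $[\ell,m]$ code.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{MS} E.~Martinian and C.-E.~W. Sundberg, ``Burst erasure correction codes with low decoding delay,'' \emph{IEEE Trans. Inf. Theory}, vol.~50, no.~10, 2004.

\bibitem{MT} E.~Martinian and M.~Trott, ``Delay-optimal burst erasure code construction,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007.

\bibitem{HT} H.~D.~L. Hollmann and L.~M.~G.~M. Tolhuizen, ``Optimal codes for correcting a single (wrap-around) burst of erasures,'' arXiv:0712.2182, 2007.

\bibitem{Badr} A.~Badr, P.~Patil, A.~Khisti, W.-T. Tan, and J.~Apostolopoulos, ``Layered constructions for low-delay streaming codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~1, 2017.

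\bibitem{KK} M.~N. Krishnan and P.~V. Kumar, ``Rate-optimal streaming codes for channels with burst and isolated erasures,'' arXiv:1801.05919, 2018.

\bibitem{Fong} S.~L. Fong, A.~Khisti, B.~Li, W.-T. Tan, X.~Zhu, and J.~Apostolopoulos, ``Optimal streaming codes for channels with burst and arbitrary erasures,'' arXiv:1801.04241, 2018.

\bibitem{KSK} M.~N. Krishnan, D.~Shukla, and P.~V. Kumar, ``Rate-optimal streaming codes for channels with burst and random erasures,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~8, 2020. See also arXiv:1903.06210.

\bibitem{DFK} E.~Domanovitz, S.~L. Fong, and A.~Khisti, ``An explicit rate-optimal streaming code for channels with burst and arbitrary erasures,'' arXiv:1904.06212, 2019.

\bibitem{VRKK} M.~Vajha, V.~Ramkumar, M.~N. Krishnan, and P.~V. Kumar, ``Explicit rate-optimal streaming codes with smaller field size,'' arXiv:2105.04432, 2021.

\bibitem{Simple} M.~N. Krishnan, V.~Ramkumar, M.~Vajha, and P.~V. Kumar, ``Simple streaming codes for reliable, low-latency communication,'' \emph{IEEE Commun. Lett.}, vol.~24, no.~2, 2020.

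\bibitem{SDE} V.~Ramkumar, M.~Vajha, M.~N. Krishnan, and P.~V. Kumar, ``Staggered diagonal embedding based linear field size streaming codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2020. See also arXiv:2005.07113.

\bibitem{Ball} S.~Ball, ``On sets of vectors of a finite vector space in which every subset of basis size is a basis,'' \emph{J. Eur. Math. Soc.}, vol.~14, no.~3, 2012.
\end{thebibliography}

\end{document}
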